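\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\ssll}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ox}{\otimes}
\newcommand{\hv}{h^{\vee}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Quantum Lie Algebras of Arbitrary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every simple Lie algebra $\g$ and every $q$ which is not a root of unity, we decide whether $U_q(\g)$ contains a non-abelian quantum Lie algebra, in the sense of Lyubashenko and Sudbery, carrying the adjoint representation. Outside type $A$ it does so exactly when an explicit rational function of $q$ is non-zero. All these algebras, including $\ssll(n)_q$, are balanced. A suitable copy of the adjoint representation generates the locally finite part of $U_q(\g)$ over its centre once one central element is inverted. Only in type $A$ can the inversion be avoided: in the other types no ad-invariant subspace of dimension at most $\dim\g$ generates, and the Poincar\'e-Birkhoff-Witt property fails in degree two.
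\end{abstract}

\section{Introduction}

A simple Lie algebra $\g$ lies in its enveloping algebra as an ad-invariant subspace. The adjoint bracket on it obeys the Jacobi identity, and ordered monomials in its elements form a basis. Lyubashenko and Sudbery \cite{LS} proposed to look for such a subspace in $U_q(\g)$. They gave axioms for a quantum Lie algebra, modelled on those of Woronowicz \cite{Wor}, and their main theorem produces one of dimension $n^2-1$ in $U_q(\ssll(n))$ for all but finitely many $q$. They expected it to satisfy a second Jacobi identity, and their stated aim was to describe every quantised enveloping algebra by generators of this kind. In this paper we determine how much of that aim can be achieved in the classical dimension $d=\dim\g$.

The existence theorem extends to all simple $\g$, and we find the exact set of exceptional $q$ away from roots of unity (Theorem~\ref{exist}). The second Jacobi identity always holds (Theorem~\ref{bal}). In every type, a $d$-dimensional ad-invariant subspace generates the locally finite part $\F$ of $U_q(\g)$ over the centre, after one central element has been inverted (Theorem~\ref{generic}).

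One would like more, namely a $d$-dimensional quantum Lie algebra which has the Poincar\'e-Birkhoff-Witt (PBW) property and generates $\F$ over the centre with no inversion. We show that outside type $A$ each of these two requirements fails by itself (Theorems~\ref{pbw} and~\ref{iff}). The second failure does not depend on any choice of axioms: there is an infinite-dimensional simple module on which every copy of the adjoint representation in $U_q(\g)$ acts as zero.

The results have some limitations.

1. Outside type $A$ our antisymmetriser has rank $d$, so it does not tend to the classical one as $q\to1$. Theorem~\ref{pbw} shows that the Jacobi identity excludes every antisymmetriser of the classical rank.

2. The exact criterion, the generation theorem and the negative results are proved for $q$ not a root of unity. At roots of unity we obtain only existence, with finitely many unspecified exceptions.

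3. The central element to be inverted is not given explicitly.

4. Nothing is asserted about generating subspaces which have dimension greater than $d$ or are not ad-invariant.

Section 2 contains the definitions and the existence theorem. Section 3 concerns the enveloping algebra of the quantum Lie algebra, and Section 4 the locally finite part. Two lemmas are proved in an appendix.

In type $A$ the theory of \cite{LS} was carried further by Donin \cite{Don1}, who constructed a flat deformation of the enveloping algebra, and by Gomez and Majid \cite{GM}, who related it to $\F$. For general $\g$, Delius and Gould \cite{DG} proved the existence of a covariant bracket on the deformed adjoint representation, and its uniqueness outside type $A$. Their theory has no Jacobi identity, and Delius \cite{Del} asked for one. Donin \cite{Don2} showed that his two-parameter formal quantisation has no counterpart outside type $A$, and Gurevich and Saponov \cite{GS} observed that the natural enveloping algebras of types $B$, $C$, $D$ are not flat. Theorem~\ref{pbw} complements these results: it holds at each fixed $q$ and for every antisymmetriser allowed by the Jacobi identity.

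The function $\tau_\g$ below is a quantum $6j$-symbol, up to normalisation. Related universal expressions occur in \cite{MM,MST}; we do not use them. The module of Theorem~\ref{kill} is of the kind introduced by Mudrov to quantise non-Levi conjugacy classes \cite{Mud1,Mud2,BMO}, and for the classical series and $G_2$, with $q$ generic, its properties could be extracted from that work. Our argument is uniform in $\g$ and $q$. To our knowledge the consequence for generation of $\F$ is new.

{\em Notation.}\quad The ground field is $\C$. Except in Corollary~\ref{almost}, $q$ is not a root of unity. The simple roots are $\alpha_i$, the fundamental weights $\omega_i$, the highest root $\theta$, the half-sum of positive roots $\rho$, and the dual Coxeter number $\hv$. Short roots have squared length $2$. We put $q_i=q^{(\alpha_i,\alpha_i)/2}$ and
\[
p=q^{(\theta,\theta)/2},\qquad [x]=\frac{p^x-p^{-x}}{p-p^{-1}},\qquad \{x\}=p^x+p^{-x},
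\]
where $p^x$ means $q^{x(\theta,\theta)/2}$. A subscript on $[x]$ or $\{x\}$ indicates a base other than $p$.

\section{Construction for a General Simple Lie Algebra}

\begin{defn}[\cite{LS}]
A {\em quantum Lie algebra} is a vector space $L$ with a bracket $\beta:L\ox L\to L$, written $[x,y]$, and an antisymmetriser $\gamma:L\ox L\to L\ox L$, written $\gamma(x\ox y)=\sum x'\ox y'$, such that $\ker\gamma\subseteq\ker\beta$ and
\begin{equation}\label{J}
[[x,y],z]=\sum[x',[y',z]].
\end{equation}
It is {\em non-abelian} if $\beta\neq0$, and {\em balanced} if also
\begin{equation}\label{RJ}
[w,[x,y]]=\sum[[w,x'],y'].
\end{equation}
Its {\em enveloping algebra} $U(L)$ is the tensor algebra of $L$ modulo the ideal generated by the image of $\gamma-\beta$.
\end{defn}

Write $\ad x=[x,\cdot\,]$ and define $\mu:L\ox L\to\End L$ by $\mu(x\ox y)=\ad x\circ\ad y$. Then \eqref{J} reads $\mu\circ\gamma=\ad\circ\beta$, and says that $\ad$ extends to a representation of $U(L)$.

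Let $\UU=U_q(\g)$ have generators $E_i$, $F_i$ and $K_\nu$, with $\nu$ in the weight lattice and $K_i=K_{\alpha_i}$. The relations are the quantum Serre relations, $K_\nu K_{\nu'}=K_{\nu+\nu'}$, and
\begin{gather*}
K_\nu E_iK_{-\nu}=q^{(\nu,\alpha_i)}E_i,\qquad K_\nu F_iK_{-\nu}=q^{-(\nu,\alpha_i)}F_i,\\
E_iF_l-F_lE_i=\delta_{il}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\end{gather*}
The $K_\nu$ are group-like, $\Delta E_i=E_i\ox1+K_i\ox E_i$ and $\Delta F_i=F_i\ox K_i^{-1}+1\ox F_i$. (The presentation in \cite{LS} adjoins square roots of the $K_\nu$ and rescales $E_i$ and $F_i$; the locally finite part is the same.) The adjoint action is
\begin{equation}\label{ad}
\ad E_i(x)=E_ix-K_ixK_i^{-1}E_i,\qquad \ad F_i(x)=(F_ix-xF_i)K_i,
\end{equation}
and the same formulae make $\End V$ a module for each module $V$. We write $\UU^\pm$ for the subalgebras generated by the $E_i$ and by the $F_i$.

Finite-dimensional modules are taken to be of type 1. They are completely reducible, and the simple modules $V(\lambda)$ have the classical characters. The tensor product of two simple modules is generated by the product of a highest and a lowest weight vector. We write $W^0$ for the zero weight space of $W$. By the formula of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV},
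\begin{equation}\label{PRV}
\dim\Hom_\UU(W,\End V(\lambda))=\dim\{w\in W^0: E_i^{(\lambda,\alpha_i^\vee)+1}w=0\text{ for all }i\},
\end{equation}
where the right side is computed in the classical module. For $W=V(\theta)$ this is the number of $i$ with $(\lambda,\alpha_i)>0$.

Let $\F$ be the sum of the finite-dimensional ad-invariant subspaces of $\UU$, and $Z\subset\F$ the centre of $\UU$.

\begin{thm}[Joseph and Letzter \cite{JL}; see \cite{VY} for all $q$ not roots of unity]\label{JL}
$\F$ is the direct sum, over dominant $\lambda$, of the modules $\ad\UU(K_{-2\lambda})\cong\End V(\lambda)$. It is a finitely generated algebra. For each simple finite-dimensional $W$, the $Z$-module $\Hom_\UU(W,\F)$ is free of rank $\dim W^0$.
\end{thm}

\begin{lemma}\label{onto}
The representation $\pi_\lambda:\F\to\End V(\lambda)$ is surjective.
\end{lemma}
\begin{proof}
The elements $K_{-2\nu}\in\F$, with $\nu$ dominant, separate the weights of $V(\lambda)$. So the image contains the projection onto the highest weight space. This projection generates $\End V(\lambda)\cong V(\lambda)\ox V(\lambda)^*$, and the image is a submodule.
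\end{proof}

An ad-invariant subspace $L\subset\UU$ is {\em of adjoint type} if $L\cong V(\theta)$. Its adjoint bracket $[x,y]=\ad x(y)$ is a module map $L\ox L\to L$.

We shall use a standard property of invariant forms. If $B$ is an invariant bilinear form on a simple module for the quantised enveloping algebra of a semisimple Lie algebra, then
\begin{equation}\label{FS}
B(x,y)=\pm B(y,K_{-2\rho}x),
\end{equation}
with sign $+$ or $-$ according as the classical module is orthogonal or symplectic. Indeed, the square of the antipode is conjugation by $K_{-2\rho}$, so both sides are invariant forms. Their ratio has square $1$. It can be read off at $q=1$, because a non-zero $B$ can be defined on the integral Weyl module.

From now on $B$ is a non-zero invariant form on $V(\theta)$, that is, a quantum Killing form (compare \cite{DH}).

\begin{lemma}\label{assoc}
Every module map $\beta:V(\theta)\ox V(\theta)\to V(\theta)$ satisfies
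\[ B([x,y],z)=B(x,[y,z]). \]
\end{lemma}

The proof is in the appendix. The lemma gives the property anticipated in \cite{LS}.

\begin{thm}\label{bal}
Every quantum Lie algebra on $V(\theta)$ whose bracket is a module map is balanced. In particular the algebra $\ssll(n)_q$ of \cite{LS} is balanced for all $n$.
\end{thm}
\begin{proof}
By Lemma~\ref{assoc},
\[
B([w,[x,y]],z)=B(w,[[x,y],z]),\qquad B([[w,x'],y'],z)=B(w,[x',[y',z]]).
\]
Since $B$ is non-degenerate, \eqref{RJ} is equivalent to \eqref{J}.
\end{proof}

Now suppose that $\g$ is not of type $A$. We recall some classical facts. Exactly one simple root $\alpha_j$ is not orthogonal to $\theta$, and $(\alpha_j,\theta^\vee)=1$. The coefficient of $\alpha_j$ defines a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$ in which $\g_{\pm2}$ are the root spaces of $\pm\theta$. Let $\lv$ be the semisimple subalgebra belonging to the other simple roots, and $\UU_\lv\subset\UU$ the subalgebra generated by the $E_i,F_i,K_i^{\pm1}$ with $i\neq j$. Then $\g_0=\lv\oplus\C$, and $\g_{\pm1}$ are simple symplectic $\lv$-modules. The lowest and highest weights of $\g_1$ are $\alpha_j$ and $\theta-\alpha_j$. Also
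\begin{equation}\label{rho}
2\rho-2\rho_\lv=(\hv-1)\theta,\qquad\dim\g_1=2\hv-4 .
\end{equation}
The exterior square of $\g$ is the sum of $\g$ and the simple module of highest weight $2\theta-\alpha_j$ \cite{Kos}. Hence $X=V(2\theta-\alpha_j)$ has dimension $\frac12d(d-3)$. By \eqref{PRV}, $V(\theta)$ occurs exactly once in $V(\theta)\ox V(\theta)\cong\End V(\theta)$.

Define $\xi$ and $\eta$ by the following table. Then $\hv=2(\xi+\eta+1)$, and $(-2,2\xi+2,2\eta+2)$ are Vogel's parameters \cite{Vog}.
\[
\begin{array}{c|ccccccc}
\g&\mathfrak{so}(n),\ n\ge7&\mathfrak{sp}(2n),\ n\ge2&G_2&F_4&E_6&E_7&E_8\\ \hline
\xi&1&-1/2&1/3&3/2&2&3&5\\
\eta&n/2-3&n/2&2/3&2&3&5&9
\end{array}
\]
Put
\begin{equation}\label{tau}
k=\frac{\{\hv/2\}}{\{\xi\}\{\eta\}},\qquad
\tau_\g(q)=[\hv+1]-2-k\bigl([\hv]-[2]\bigr).
\end{equation}

\begin{lemma}\label{calc}
Let $\g$ be not of type $A$, let $L=V(\theta)$, and let $\beta:L\ox L\to L$ be a non-zero module map. Then the module map $\mu:L\ox L\to\End L$ is
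\begin{enumerate}
\item non-zero on the summand $V(\theta)$ if and only if $\tau_\g(q)\neq0$;
\item non-zero on each of the summands $V(2\theta)$ and $X$.
\end{enumerate}
\end{lemma}

This lemma too is proved in the appendix.

\begin{thm}\label{exist}
Let $\g$ be not of type $A$. Then $\UU$ contains subspaces of adjoint type with non-zero adjoint bracket. If $\tau_\g(q)\ne0$, each of them is a balanced quantum Lie algebra for a suitable $\gamma$. If $\tau_\g(q)=0$, none of them is a quantum Lie algebra for any $\gamma$.
\end{thm}
\begin{proof}
By Lemma~\ref{onto} and complete reducibility, the copy of $V(\theta)$ in $\End V(\theta)$ lifts to $\F$. The lift has non-zero bracket.

Let $L$ be any such subspace and $\iota:L\to L\ox L$ an injective module map. The only copy of $V(\theta)$ in $\End L$ is $\ad L$, so $\mu\circ\iota=t\ad$ for some scalar $t$. By Lemma~\ref{calc}, $t\neq0$ exactly when $\tau_\g(q)\neq0$. In that case put
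\[ \gamma=t^{-1}\,\iota\circ\beta. \]
Then $\ker\gamma=\ker\beta$ and $\mu\circ\gamma=\ad\circ\beta$, and Theorem~\ref{bal} applies. If $t=0$, the image of $\mu$ contains no copy of $V(\theta)$. It therefore does not contain $\ad L$, and \eqref{J} is impossible.
\end{proof}

If we put $\hv=2$ and $p=q$ in \eqref{tau}, we obtain $q^2-1+q^{-2}$, the factor which excludes primitive twelfth roots of unity in \cite{LS}. For $\mathfrak{so}(8)$ we find $\tau_\g=2q^4-1+2q^{-4}$. Its zeros are not algebraic integers, so the second case of the theorem does occur.

\begin{cor}\label{almost}
Let $\g$ be any simple Lie algebra. For all but finitely many $q\in\C^\times$, roots of unity included, $U_q(\g)$ contains a balanced quantum Lie algebra of dimension $d$ with non-zero adjoint bracket.
\end{cor}
\begin{proof}
Outside type $A$ the rational function $\tau_\g$ takes the value $\hv/2\neq0$ at $q=1$. So for transcendental $q$ the assertion follows from Theorem~\ref{exist}, or in type $A$ from \cite{LS} and Theorem~\ref{bal}. The constructions are linear algebra over $\mathbb{Q}(q)$. Hence the PBW coordinates of a basis of $L$, and the matrices of $\beta$ and $\gamma$, may be taken in $\mathbb{Q}(q)$. Ad-invariance and the axioms amount to finitely many identities and rank conditions, and these survive all but finitely many specialisations.
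\end{proof}

\section{The Enveloping Algebra}

Classically the antisymmetriser has rank $\frac12d(d-1)$, and the products of at most two elements of $\g$ span a space of dimension $\frac12(d+1)(d+2)$. A PBW theorem would require the same dimension in $U(L)$.

\begin{thm}\label{pbw}
Let $\g$ be not of type $A$. Let $(L,\beta,\gamma)$ be a quantum Lie algebra in which $L=V(\theta)$ and $\beta$ is a non-zero module map; $\gamma$ need not be a module map. Then $\gamma$ has rank less than $\frac12d(d-1)$, and the products of at most two elements of $L$ span a subspace of $U(L)$ of dimension greater than $\frac12(d+1)(d+2)$.
\end{thm}
\begin{proof}
We first check that $\dim V(2\theta)>2d$. By Weyl's formula, $\dim V(2\theta)/d$ is the product over positive roots $\alpha$ of $(\rho+2\theta,\alpha)/(\rho+\theta,\alpha)$. Put $n=\hv-1\ge2$. The root $\theta$ contributes $1+2/(n+2)$. Each of the $2n-2$ roots of $\g_1$ contributes at least $1+1/(n+1)$, and the other roots contribute $1$. Thus the product is at least
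\[ 1+\frac2{n+2}+\frac{2n-2}{n+1}>2. \]

By Lemma~\ref{calc}, $\mu$ is injective on $Y=V(2\theta)\oplus X$, and
\[ \dim Y>2d+\tfrac12d(d-3)=\tfrac12d(d+1). \]
Since $Y$ contains no copy of $V(\theta)$, we have $\mu(Y)\cap\ad L=0$. By \eqref{J}, $\mu$ maps the image of $\gamma$ into $\ad L$. So this image meets $Y$ trivially, and its dimension is less than $d^2-\frac12d(d+1)$.

Under the representation $\ad$ of $U(L)$, the span of the products of at most two elements maps onto a space containing $\C1\oplus\ad L\oplus\mu(Y)$. This has dimension greater than $1+d+\frac12d(d+1)$.
\end{proof}

The second bound also holds for products in $\UU$ when $L\subset\UU$ is of adjoint type with non-zero adjoint bracket, since its proof used only the action on $L$. Part 2 of Lemma~\ref{calc} is akin to Drinfeld's observation \cite{Dri} that the adjoint representation extends to the Yangian only in type $A$.

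\section{The Locally Finite Part}

Let $N$ be a highest weight module with highest weight vector $v$. By \eqref{ad}, for $x$ in $\UU$ or in $\End N$,
\begin{equation}\label{two}
\ad E_i(x)\,v=E_i\,xv,\qquad F_ix=\ad F_i(x)K_i^{-1}+xF_i .
\end{equation}
Thus, if $L$ is an ad-invariant subspace, $Lv$ is stable under $\UU^+$. Moreover $Lv=0$ implies $LN=0$, by induction on the length of a monomial in the $F_i$. We choose non-zero vectors $x_i\in V(\theta)$ of weight $-\alpha_i$. The vectors $h_i=E_ix_i$ span $V(\theta)^0$.

\begin{thm}\label{generic}
For every simple $\g$ there is a subspace $L\subset\UU$ of adjoint type with the following properties.
\begin{enumerate}
\item For every dominant $\lambda$, $\pi_\lambda(L)$ generates the algebra $\End V(\lambda)$.
\item For some non-zero $D\in Z$, the algebra $\F[D^{-1}]$ is generated by $L$, $Z$ and $D^{-1}$.
\end{enumerate}
\end{thm}
\begin{proof}
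Fix $\lambda$, with highest weight vector $v$, and consider the map
\[
\Hom_\UU(V(\theta),\End V(\lambda))\to\bigoplus_{(\lambda,\alpha_i)>0}\C F_iv,\qquad \psi\mapsto(\psi(x_i)v)_i .
\]
If all $\psi(x_i)v$ vanish, then so do all $\psi(h_i)v$. Then $\psi(V(\theta))v$ is a $\UU^+$-stable subspace not containing $v$, so it is zero, and $\psi=0$. The map is therefore injective, and by \eqref{PRV} it is bijective.

Let $\varphi_1,\dots,\varphi_r$ be a $Z$-basis of $\Hom_\UU(V(\theta),\F)$. By Lemma~\ref{onto} the maps $\pi_\lambda\varphi_a$ span $\Hom_\UU(V(\theta),\End V(\lambda))$. So for each pair $(\lambda,i)$ with $(\lambda,\alpha_i)>0$, the condition $\sum c_a\varphi_a(x_i)v=0$ defines a hyperplane in $\C^r$. Choose $(c_a)$ outside these countably many hyperplanes, and let $L$ be the image of $\sum c_a\varphi_a$.

Let $A_\lambda$ be the unital algebra generated by $\pi_\lambda(L)$. It is a submodule of $\End V(\lambda)$, and $A_\lambda v$ contains every $F_iv$. By \eqref{two}, $A_\lambda v$ is stable under the $F_i$, so it equals $V(\lambda)$. Hence $A_\lambda$ contains the lowest weight space of $\End V(\lambda)$, which is spanned by the rank one map taking $v$ to a lowest weight vector. By Weyl symmetry it also contains the highest weight space, spanned by the rank one map in the opposite direction. The product of these two maps is a non-zero multiple of the projection onto $\C v$, which generates the module $\End V(\lambda)$. This proves 1.

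Let $A$ be the algebra generated by $L$ and $Z$. The algebra $\F$ is generated by finitely many simple submodules. By \eqref{PRV} we can choose $\lambda$ so that each of them, $W$ say, has multiplicity $\dim W^0$ in $\End V(\lambda)$. By 1 there are $\dim W^0$ module maps $W\to A$ whose composites with $\pi_\lambda$ are linearly independent. Express them in a $Z$-basis of $\Hom_\UU(W,\F)$, and let $D_W\in Z$ be the determinant of the resulting square matrix. Then $\pi_\lambda(D_W)\neq0$, and $D_WW\subset A$ by Cramer's rule. Take $D$ to be the product of the $D_W$.
\end{proof}

The case $\lambda=\theta$ shows that this $L$ has non-zero bracket, so Theorem~\ref{exist} applies to it. We now show that outside type $A$ the element $D$ is indispensable. The argument is suggested by the conjugacy class of $\theta^\vee(-1)$ in the simple group. Its centraliser is semisimple, so the functions on the class contain no copy of the adjoint representation.

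\begin{thm}\label{kill}
If $\g$ is not of type $A$, there is a simple highest weight module $N$ which is annihilated by every subspace of adjoint type, and such that $\F$ has infinite-dimensional image in $\End N$. Hence $\F$ is not even finitely generated as a module over the algebra generated by $Z$ and all subspaces of adjoint type.
\end{thm}
\begin{proof}
Let $\zeta\in\C^\times$ and $z=\zeta^2$. Choose a character $\Lambda$ of the group of the $K_\nu$ with $\Lambda(K_j)=\zeta$ and $\Lambda(K_i)=1$ for $i\neq j$. Let $M$ be the quotient of the Verma module of highest weight $\Lambda$ by the submodule generated by the singular vectors $F_iv$, $i\ne j$. As a vector space,
\[ M=\UU^-\Big/\sum_{i\neq j}\UU^-F_i . \]
This space does not depend on $\zeta$, and neither do the actions of $\UU_\lv$ and $F_j$. The operator $\zeta E_j$ is a polynomial of degree at most one in $z$. We measure weights relative to $v$.

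By the PBW theorem for $\UU^-$, $M$ has the character of the symmetric algebra of $\g_{-1}\oplus\g_{-2}$. Its part of degree $-2$ has the character of $S^2\g_{-1}\oplus\g_{-2}$. As $\g_{-1}$ is simple and symplectic, the $\UU_\lv$-invariants in this part form a line $\C u$, of weight $-\theta$. The weight $\alpha_j-\theta$ has multiplicity one in $M$, so
\begin{equation}\label{Eu}
\zeta E_ju=(c_1z+c_0)u_1,
\end{equation}
where $c_0$, $c_1$ and the vector $u_1$ do not depend on $\zeta$.

We use the quantum Casimir operator \cite[6.1.1]{Lus},
\[
\Omega=1+\sum_{\nu>0}\Omega_\nu,\qquad \Omega_\nu\in\UU^-_{-\nu}K_\nu\,\UU^+_\nu,\qquad \Omega F_i=F_iK_i\Omega K_i .
\]
By the last relation, $\Omega$ acts on the weight $-\nu$ of $M$ as $\Lambda(K_\nu)^2q^{2(\rho,\nu)-(\nu,\nu)}$. The coefficient of $\alpha_j$ in $\theta$ is $2$, so $\Omega u=p^{2\hv-4}z^2u$.

On the other hand, $\Omega_\nu$ is a combination of terms $yK_\nu E_{i_1}\cdots E_{i_s}$ with $y\in\UU^-$. Such a term kills $u$ unless $i_s=j$ and $E_j$ occurs at most twice. The factor $K_\nu$ supplies one $\zeta$ for each occurrence of $E_j$. Using \eqref{Eu} we obtain
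\[
(p^{2\hv-4}z^2-1)\,u=(c_1z+c_0)(u_2+zu_3)
\]
for all $z$, with $u_2$ and $u_3$ independent of $z$. Hence $c_1\neq0$, and $z_0=-c_0/c_1$ satisfies
\begin{equation}\label{z0}
z_0^2=p^{4-2\hv}.
\end{equation}

Take $z=z_0$ and let $N$ be the simple quotient of $M$. The vector $u$ is now killed by all the $E_i$, so it vanishes in $N$. Let $L\subset\UU$ be of adjoint type, with lowest weight vector $f$. Then $f$ is invariant under $\ad\UU_\lv$, so it commutes with $\UU_\lv$ by \eqref{ad}. Therefore $fv\in\C u$, and $fv=0$ in $N$. Since $L=\ad\UU^+(f)$, \eqref{two} gives $Lv=0$ and then $LN=0$.

Finally, for $n\geq1$, $E_jF_j^nv$ is a non-zero multiple of $F_j^{n-1}v$ unless $z_0=q_j^{2n-2}$. This is excluded by \eqref{z0}, because $\hv>2$ and $q$ is not a root of unity. So all the $F_j^nv$ are non-zero in $N$, and $K_{-2\omega_j}\in\F$ has infinitely many eigenvalues on $N$. The last assertion follows, since $Z$ and the subspaces of adjoint type act on $N$ by scalars.
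\end{proof}

\begin{thm}\label{iff}
The algebra $\F$ is generated by $Z$ together with an ad-invariant subspace of dimension at most $\dim\g$ if and only if $\g$ is of type $A$.
\end{thm}
\begin{proof}
In type $A$ this is known: $\F$ is the braided version of the quantised coordinate algebra of $SL(n)$, and is generated by $\ad\UU(K_{-2\omega_1})$ (see \cite{GM}). That space is the sum of $\ssll(n)_q$ and a central line.

Let $\g$ be of another type, and let $L$ be ad-invariant of dimension at most $d$. Its weights lie in the root lattice. By the list of simple modules of dimension at most $d$ \cite{AVE}, each simple summand of $L$ is trivial, or is $V(\theta)$, or (when there are two root lengths) is $V(\theta_s)$, where $\theta_s$ is the highest short root.

If $V(\theta)$ occurs, then $L$ is of adjoint type and Theorem~\ref{kill} applies. Otherwise choose a long simple root $\alpha_l$. It is not a weight of $V(\theta_s)$, so \eqref{PRV} shows that $V(\theta_s)$ does not occur in $\End V(\omega_l)$. Thus $L$ and $Z$ act on $V(\omega_l)$ by scalars. By Lemma~\ref{onto}, $\F$ does not.
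\end{proof}

\section{Appendix. Proofs of Lemmas \ref{assoc} and \ref{calc}}

Throughout this section $L=V(\theta)$.

\begin{proof}[Proof of Lemma \ref{assoc}]
Define a linear operator $R$ on $\Hom_\UU(L\ox L,L)$ by
\[ B(\beta(x,y),z)=B(x,(R\beta)(y,z)). \]
We must show that $R=1$. By \eqref{FS} the right side equals $B((R\beta)(y,z),K_{-2\rho}x)$. Applying this three times gives $R^3=1$.

The automorphism $\omega$ of $\UU$ which interchanges $E_i$ and $F_i$ and inverts the $K_\nu$ reverses the coproduct. Choose a linear bijection $\phi:L\to L$ with $\phi(ux)=\omega(u)\phi(x)$ for $u\in\UU$. Then $\beta^\phi(x,y)=\phi^{-1}\beta(\phi y,\phi x)$ is again a module map, and $B(\phi y,\phi x)=\kappa B(x,y)$ for some $\kappa\neq0$. We have
\begin{align*}
\kappa B(\beta^\phi(x,y),z)&=B(\phi z,\beta(\phi y,\phi x))=B((R^{-1}\beta)(\phi z,\phi y),\phi x)\\
&=\kappa B(x,(R^{-1}\beta)^\phi(y,z)).
\end{align*}
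So $R$ is conjugate to $R^{-1}$. If $\Hom_\UU(L\ox L,L)$ has dimension one, it follows that $R=1$.

By \eqref{PRV} the only other case is $\g=\ssll(n)$ with $n\ge3$, where the dimension is two. It then suffices to find one non-zero fixed vector of $R$, since the remaining eigenvalue is a cube root of unity equal to its inverse. Realise $L$ as the kernel of the invariant quantum trace $\tr_q$ on $\End V(\omega_1)$, with $B(x,y)=\tr_q(xy)$. Let $\beta_0(x,y)$ be the projection of $xy$ to $L$ along the scalars. This map is non-zero, as a product of matrix units $e_{12}e_{23}$ shows. Both $B(\beta_0(x,y),z)$ and $B(x,\beta_0(y,z))$ equal $\tr_q(xyz)$, so $R\beta_0=\beta_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{calc}]
Write $L=L_{-2}\oplus\dots\oplus L_2$ as for $\g$. Let $e$ span $L_2$ and $f$ span $L_{-2}$. As a $\UU_\lv$-module, $L_0=\C h\oplus L_0'$, where $h$ is invariant and $L_0'$ has no invariants. Abbreviate $E_j,F_j,K_j$ to $E,F,K$, and put
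\[
e'=Fe,\qquad x_+=Eh,\qquad x_-=Fh,\qquad m=\frac{p-p^{-1}}{q_j-q_j^{-1}}.
\]
Then $Ke=pe$, $Kf=p^{-1}f$ and $Ee'=me$. The vectors $e'$ and $x_+$ are highest and lowest weight vectors of the $\UU_\lv$-module $L_1$.

{\em Step 1.} We show that, with $k$ as in \eqref{tau},
\begin{equation}\label{k}
Fx_+=Ex_-\equiv mk\,h\pmod{L_0'}.
\end{equation}
With $x_i$ and $h_i$ as in Section 4, write $F_ih_l=C_{il}x_i$. Then $C_{ii}=[2]_{q_i}$, and $C_{il}=0$ for distinct non-adjacent nodes. For adjacent nodes $F_ix_l$ and $F_lx_i$ are non-zero and proportional, and applying $E_l$ and $E_i$ gives $C_{il}C_{li}=[a_{il}]_{q_i}[a_{li}]_{q_l}$, where $a_{il}=(\alpha_i^\vee,\alpha_l)$. The Dynkin diagram is a tree, so $C$ has the same principal minors as the quantum Cartan matrix $([a_{il}]_{q_i})$.

Write $h=\sum c_lh_l$ and $Fh=c'x_j$. For $l\neq j$ we have $F_lh=0$ and $h_l\in L_0'$. Hence $h\equiv c_jh_j$ and $EFh\equiv(c'/c_j)h$. By Cramer's rule $c'/c_j=\delta(\g)/\delta(\lv)$, where $\delta$ is the determinant of the quantum Cartan matrix. Expansion at an end node gives the following values.
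\[
\begin{array}{c|c|c|c}
\g&\lv&\delta(\g)&\delta(\lv)\\ \hline
B_n&A_1\times B_{n-2}&\{2n-1\}_q&\{2\}_q\{2n-5\}_q\\
C_n&C_{n-1}&\{n+1\}_q&\{n\}_q\\
D_n&A_1\times D_{n-2}&\{1\}_q\{n-1\}_q&\{1\}_q^2\{n-3\}_q\\
G_2&A_1&\{6\}_q/\{2\}_q&\{1\}_q\\
F_4&C_3&\{9\}_q/\{3\}_q&\{4\}_q\\
E_6&A_5&[3]_q\{6\}_q/\{2\}_q&[3]_q\{3\}_q\\
E_7&D_6&\{1\}_q\{9\}_q/\{3\}_q&\{1\}_q\{5\}_q\\
E_8&E_7&\{1\}_q\{15\}_q/(\{3\}_q\{5\}_q)&\{1\}_q\{9\}_q/\{3\}_q
\end{array}
\]
Here $m=\{1\}_q$ for $C_n$, and $m=1$ otherwise. In each row $\delta(\g)/\delta(\lv)=mk$, which proves \eqref{k}.

{\em Step 2.} Bracketing on either side with $e$ or $h$ commutes with $\UU_\lv$. Hence $[e,L_0']=[L_0',e]=0$, and there are scalars such that
\begin{gather*}
[h,e]=ae,\qquad[e,h]=be,\qquad[h,h]=a_0h,\qquad[e,f]=ch,\\
[h,y]=a_1y,\qquad[y,h]=b_1y\qquad(y\in L_1).
\end{gather*}
Since $e\ox f$ generates $L\ox L$, $c\neq0$. The form $B$ is non-degenerate on $\C h$, and we normalise it by $B(h,h)=1$. Lemma~\ref{assoc} gives
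\begin{equation}\label{c}
aB(e,f)=c,
\end{equation}
so $a\ne0$. We now use \eqref{k} and the rules
\[
E[x,y]=[Ex,y]+[Kx,Ey],\qquad F[x,y]=[Fx,K^{-1}y]+[x,Fy].
\]
The vectors $[e,x_-]$ and $[x_-,e]$ are multiples of $e'$. Applying $E$ gives
\begin{equation}\label{ex}
[e,x_-]=pkb\,e',\qquad[x_-,e]=ka\,e'.
\end{equation}
Applying $F$ to $[e,h]$ and $[h,e]$, and $E$ to $[h,h]$, then gives
\begin{equation}\label{ab1}
b_1=(1-pk)b,\qquad a_1=(1-p^{-1}k)a,\qquad a_0=a_1+b_1.
\end{equation}
Applying $F$ to $[e,x_+]=[x_+,e]=0$ gives
\[
[e',x_+]=-q_j^2mkb\,e,\qquad[x_+,e']=-p^{-1}mka\,e.
\]
The bracket $L_1\ox L_1\to\C e$ is a $\UU_\lv$-invariant form on a symplectic module. By \eqref{FS} and \eqref{rho},
\[
[e',x_+]=-q^{(2\rho_\lv,\alpha_j)}[x_+,e']=-q_j^2p^{1-\hv}[x_+,e'].
\]
Therefore $b=-p^{-\hv}a$. Put $H=\hv/2$. After rescaling $\beta$ we may assume that $a=p^H$ and $b=-p^{-H}$.

{\em Step 3.} Let $\sum y_n\ox y^n$ be the invariant tensor with $\sum B(x,y_n)y^n=x$. Then $\iota(x)=\sum[x,y_n]\ox y^n$ is a non-zero module map $L\to L\ox L$. By \eqref{c},
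\[
\iota(e)=b\,e\ox h+\Sigma+a\,h\ox e,\qquad\Sigma\in L_1\ox L_1 .
\]
Define $s$ by $\beta(\Sigma)=se$, and $t$ by $\mu\circ\iota=t\ad$. Write $\iota(e)=\sum e_{(1)}\ox e_{(2)}$. Then $\sum[e_{(1)},[e_{(2)},x]]=t[e,x]$ for all $x$. By Lemma~\ref{assoc}, as in the proof of Theorem~\ref{bal}, also $\sum[[x,e_{(1)}],e_{(2)}]=t[x,e]$. Putting $x=h$ in these two identities gives
\[
t=a^2+ba_0+\frac{b_1}{b}s,\qquad t=b^2+aa_0+\frac{a_1}{a}s.
\]
Let $P=p^{-1}a+pb=(p-p^{-1})[H-1]$, so that $a_0=a+b-kP$. By \eqref{ab1} the two equations become
\[
t=a^2+ab+b^2+s-k(bP+ps)=a^2+ab+b^2+s-k(aP+p^{-1}s).
\]
Since $k\neq0$, they force
\[
s=\frac{(a-b)P}{p-p^{-1}}=\{H\}[H-1]=[2H-1]-1 .
\]
Then $bP+ps=\{H+1\}[H-1]=[2H]-[2]$, and
\[
t=\{2H\}+[2H-1]-2-k([2H]-[2])=\tau_\g(q).
\]
This proves part 1.

{\em Step 4.} The summands $V(2\theta)$ and $X$ have highest weight vectors $e\ox e$ and $w=e\ox e'-p\,e'\ox e$. First, $\mu(e\ox e)f=cb\,e\neq0$. Next, applying $F$ to $[e,f]=ch$ gives $[e',f]=p^{-1}c\,x_-$. By \eqref{ex} and \eqref{ab1},
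\[
\mu(w)f=p^{-1}c\,[e,x_-]-pc\,[e',h]=pcb\,(\{1\}k-1)\,e'.
\]
Finally, since $H=\xi+\eta+1$,
\[
\{1\}k-1=\frac{(p^{\xi+1}-p^{-\xi-1})(p^{\eta+1}-p^{-\eta-1})}{\{\xi\}\{\eta\}}.
\]
This is non-zero, because $\xi,\eta>-1$ and $q$ is not a root of unity. This proves part 2.
\end{proof}

\end{document}
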